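\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{sub}[equation]{}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AinfA}{A_{\mathrm{inf},A}}
\newcommand{\tl}{\widetilde{\lambda}}

\title[Cycle relations from one tangent space]{Cycle relations in the affine grassmannian from one tangent space, with applications to Breuil--M\'ezard}
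\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett proved that degenerations of products of flag varieties in the affine grassmannian satisfy the tensor product relations of the dual group, and deduced Breuil--M\'ezard inequalities for $G$-valued crystalline representations. We give short proofs of both theorems in their full generality. The relations, and the accompanying irreducibility statement, come from a tangent space computation at one torus fixed point. The passage to Galois representations comes from a contraction applied to Kisin's monodromy equation, and gives equality of cycles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives short proofs of the two main theorems of \cite{Bar}. One is an identity of cycles in the affine grassmannian of a reductive group. The other is the part of the Breuil--M\'ezard conjecture which that identity models.

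For the first, let $\OO$ be a discrete valuation ring with residue field $\FF$, and let $\pi_1,\ldots,\pi_e$ be distinct elements of its maximal ideal. Let $G$ be a split connected reductive group over $\OO$ with a twisting element $\rho$, that is, a cocharacter on which every simple root takes the value $1$. A tuple $\mu=(\mu_1,\ldots,\mu_e)$ of strictly dominant cocharacters determines a product of $e$ flag varieties in the product of the affine grassmannians at the $\pi_i$. This degenerates to a closed subscheme $M_{\mu,\FF}$ of the affine grassmannian over $\FF$; see~\ref{sub-gr}. For a dominant cocharacter $\lambda$ let $W(\lambda)$ be the Weyl module of the dual group, and put $\tl=(\lambda+\rho,\rho,\ldots,\rho)$. Define $m_\lambda\geq 0$ by
$$
[W(\mu_1-\rho)\otimes\cdots\otimes W(\mu_e-\rho)]=\sum_\lambda m_\lambda[W(\lambda)].
$$

\begin{theorem}[{\cite[Theorem 1.1]{Bar}}]\label{thm-A}
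If $\FF$ has characteristic $p>0$, suppose that $\sum_i\langle\alpha,\mu_i\rangle\leq p+e-1$ for every root $\alpha$. Then
$$
[M_{\mu,\FF}]=\sum_\lambda m_\lambda[M_{\tl,\FF}]
$$
as cycles of dimension $e\dim G/B$. Moreover $M_{\tl,\FF}$ is irreducible and generically reduced whenever $m_\lambda\neq0$.
\end{theorem}

The proof occupies Part 1 and has three steps.
\begin{itemize}
\item A component $Z$ of $M_{\mu,\FF}$ satisfies a differential equation and has a highest torus fixed point $u^\nu$. The linearisation of the equation at this point has a solution space of dimension at most $\dim Z$. So $Z$ is smooth at $u^\nu$ and is determined by $\nu$.
\item Consequently the localised equivariant classes of the components are triangular, hence independent. The identity can then be checked on these classes, where it is the Weyl character formula.
\item At a general point of $Z$ the equation has a regular nilpotent leading term. This forces each edge of the moment polytope of the point to have length at least $e-1$. Inside $M_{\tl,\FF}$ there is room for such a polytope only when $\nu=\lambda+e\rho$.
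\end{itemize}

For the second theorem let $K/\mathbb{Q}_p$ be finite, with residue field $k$ and ramification degree $e$, and let $\OO$ be the ring of integers of a large finite extension $L/\mathbb{Q}_p$. Fix a continuous $\overline r:G_K\to G(\FF)$. For a Hodge type $\mu=(\mu_\kappa)_{\kappa:K\to L}$ let $R^\mu$ be the framed crystalline deformation ring of $\overline r$ of type $\mu$. Order the $e$ embeddings $\kappa$ above each $\tau:k\to\FF$. For $\lambda=(\lambda_\tau)$ put $\tl=(\tl_\tau)$ and $m_\lambda=\prod_\tau m_{\lambda_\tau}$, where $m_{\lambda_\tau}$ is formed from $(\mu_\kappa)_{\kappa|\tau}$.

\begin{theorem}\label{thm-B}
Suppose that each $\mu_\kappa$ is strictly dominant. If $e\geq2$, suppose that $\sum_{\kappa|\tau}\langle\alpha,\mu_\kappa\rangle\leq p+e-2$ for every $\tau$ and every root $\alpha$. Then
$$
[\Spec R^\mu\otimes_\OO\FF]=\sum_\lambda m_\lambda[\Spec R^{\tl}\otimes_\OO\FF]
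$$
as cycles of dimension $\dim G+[K:\mathbb{Q}_p]\dim G/B$.
\end{theorem}

This contains \cite[Theorem 1.2]{Bar}, which is the inequality $\leq$ under the bound $p$. The proof, in Part 2, starts from Kisin's criterion that a Breuil--Kisin module is crystalline when a certain equation $N=\Phi_g(N)$ has a holomorphic solution.
\begin{itemize}
\item The maximum principle bounds any such solution. A gauge transformation which is trivial over $\FF$ then moves the Frobenius matrix into $M_\mu$.
\item The same estimate makes the equation a contraction, so this process can be reversed.
\item The lattices so obtained are stable under $G_K$, by the intermediate value theorem.
\end{itemize}

\subsection*{Additional remarks}
\begin{itemize}
\item Nothing proved in \cite{Bar} or \cite{PY} is assumed. Part 1 uses the standard decompositions of the affine grassmannian and the localisation theorem for Chow groups. The $p$-adic Hodge theory used in Part 2 is stated in Theorems~\ref{thm-kisin} and~\ref{thm-levin}. Both hold for arbitrary Hodge types, and neither involves $M_\mu$.
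\item The root system of $G$ may be reducible, and $K$ may be wildly ramified.
\end{itemize}

\subsection*{Connections to previous work}
The schemes $M_\mu$ and the constraints on them in Lemma~\ref{lem-points} are due to Bartlett \cite{B24,Bar}. The use of the differential equation goes back to \cite{LLHLM}. The proof of Theorem~\ref{thm-A} in \cite{Bar} solves this equation on each Schubert cell, proves irreducibility by constructing special points, and finds the multiplicities from the asymptotics of sections of a line bundle.

The closest work to ours is that of Pham and Yin \cite{PY}. Following Feng and Le Hung \cite{FLH}, they obtain the identity in localised equivariant homology from the Weyl character formula, and Step 1 of Section~\ref{sec-identity} is the same computation. They return to cycles by constructing an affine paving and using equivariant formality. Here one tangent space and triangularity replace both. The same tangent space gives the last assertion of Theorem~\ref{thm-A}, which is not part of \cite[Theorem 1.3]{PY}. For this we adapt the description of regular points of affine Springer fibres by Goresky, Kottwitz and MacPherson \cite{GKM}. Tangent spaces to the same equation were used for $e=1$ by Booher and Levin \cite{BL}.

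Equality in Theorem~\ref{thm-B}, together with the local model and the stability of lattices behind it, was first proved in \cite{PY}. There the root system is irreducible and the dual group has simply connected derived group. The sums are also allowed to equal $p+e-1$ for all but one $\tau$, a boundary case which lies outside \cite{Bar} and which we do not treat. Both \cite{Bar} and \cite{PY} use moduli stacks and an integrality theorem for the monodromy operator, and \cite{PY} also uses a new classification of crystalline lattices. We need none of these. Our gauge transformation is a variant of the truncation in \cite[\S17]{Bar}. The uniqueness argument in Proposition~\ref{prop-model} is that of \cite[\S18]{Bar}; see also \cite{Lev,BL}.

\part{Cycles in the affine grassmannian}

\section{Notation}

\begin{sub}
Let $L$ be the fraction field of $\OO$ and let $p$ be the characteristic of $\FF$, with $p=\infty$ in characteristic zero. Fix a split maximal torus and a Borel $T\subset B$, with unipotent radical $U$ and opposite Borel $B^-$. Put $\fg=\Lie G$ and $d=\dim G/B$, and let $w_0$ be the longest element of the Weyl group $W$. We write $\alpha$ for roots and $\alpha^\vee$ for coroots (the reverse of \cite{Bar}), and $x_\alpha$ for the root homomorphisms. The cocharacter $\rho$ differs from $\frac12\sum_{\alpha>0}\alpha^\vee$ by a $W$-invariant vector, so $\rho-w_0\rho=\sum_{\alpha>0}\alpha^\vee$.

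For cocharacters write $\eta\leq\nu$ if $\langle\chi,\eta\rangle\leq\langle\chi,\nu\rangle$ for all dominant characters $\chi$. Equivalently, $\nu-\eta$ is a non-negative \emph{rational} combination of positive coroots. Call a dominant $\nu$ \emph{small} if $\langle\alpha,\nu\rangle\leq p+e-1$ for all roots $\alpha$. Highest roots are dominant, so a dominant cocharacter below a small one is small.
\end{sub}

\begin{sub}\label{sub-gr}
Put $E=\prod_i(u-\pi_i)$. Let $\Gr$ be the ind-projective $\OO$-scheme whose $A$-points are $G$-torsors on the $E$-adic completion of $A[u]$, trivialised after inverting $E$. Its special fibre is the usual affine grassmannian. Its generic fibre is the product of the affine grassmannians in the variables $u-\pi_i$. Let $M_\mu$ be the closure in $\Gr$ of
$$
\prod_i G_L\cdot(u-\pi_i)^{\mu_i}\cong(G/B^-)_L^e.
$$
It is flat over $\OO$ and $G$-stable. Hence the irreducible components of $M_{\mu,\FF}$ are $G$-stable of dimension $ed$.

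The formation of $M_\mu$ commutes with extensions of discrete valuation rings, and the assertions of Theorem~\ref{thm-A} descend along field extensions. In Part 1 we therefore assume that $\OO$ is complete and $\FF$ is algebraically closed.
\end{sub}

\begin{sub}\label{sub-poles}
Let $A$ be a finite local $\OO$-algebra. Then $\Gr(A)=G(A[[u]][1/E])/G(A[[u]])$. Suppose $A$ is flat and put $A_L=A\otimes_\OO L$. The ring $A[[u]]/E^m$ is $\OO$-flat, so it embeds in $\prod_iA_L[u]/(u-\pi_i)^m$. Therefore \emph{an element of $A[[u]][1/E]$ lies in $A[[u]]$ if it has no pole at any $\pi_i$.}

Say that $g\in G(A[[u]][1/E])$ has \emph{type} $(\nu_1,\ldots,\nu_e)$ if, for each $i$, its expansion in $t=u-\pi_i$ has the form $at^{\nu_i}b$ with $a,b\in G(A_L[[t]])$. It lies in $M_\mu(A)$ exactly when this holds with $\nu_i=\mu_i$ and $a\in G(A_L)$.
\end{sub}

\begin{sub}\label{sub-standard}
We use the following standard facts about $\Gr_\FF$; see \cite{NP,Zhu}.
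\begin{enumerate}
\item The $T$-fixed points are the $u^\eta$. The $G(\FF[[u]])$-orbits are the orbits $\Gr_\nu$ of $u^\nu$ for $\nu$ dominant. The union $\Gr_{\leq\nu}=\bigcup_{\nu'\leq\nu}\Gr_{\nu'}$ is closed, and $u^\eta\in\Gr_{\leq\nu}$ implies $w_0\nu\leq\eta\leq\nu$.
\item The orbit $\Omega_\nu$ of $u^\nu$ under the Iwahori subgroup attached to $B$ is open in $\Gr_\nu$, and its $G$-translates cover $\Gr_\nu$. It is the affine space of points
$$
\prod_{\alpha>0}x_\alpha(f_\alpha)\,u^\nu,\qquad f_\alpha=\sum_{0\leq k<\langle\alpha,\nu\rangle}a_{\alpha,k}u^k,
$$
the product being in a fixed order. The cocharacter $\rho$ contracts $\Omega_\nu$ to $u^\nu$.
\item Let $B'\supset T$ be a Borel with unipotent radical $U'$. Each $y\in\Gr(\FF)$ lies in $U'(\FF((u)))u^\eta$ for a unique $\eta=\eta(y,B')$, and $u^\eta\in\overline{Ty}$.
\end{enumerate}
\end{sub}

\begin{sub}
The logarithmic derivative $\dlog g=g^{-1}\,dg/du$ takes values in $\fg$, is functorial in the group, and satisfies
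\begin{equation}\label{eq-dlog}
\dlog(gh)=\Ad(h^{-1})\dlog g+\dlog h,\qquad \dlog u^\eta=\eta/u.
\end{equation}
So the condition $u^e\dlog g\in\fg\otimes A[[u]]$ defines a $G$-stable closed subfunctor $\Gr^\nabla$ of $\Gr_\FF$.
\end{sub}

\section{Points of the special fibre}

\begin{lemma}\label{lem-points}
Every $y\in M_\mu(\FF)$ lies in $\Gr^\nabla$, in $\Gr_{\leq\mu_1+\cdots+\mu_e}$, and in a $G(\FF)$-translate of $u^{\mu_1}\Gr_{\leq\mu_2+\cdots+\mu_e}$.
\end{lemma}

\begin{proof}
By flatness $y$ lifts to $g\in M_\mu(A)$, where $A$ is the ring of integers in a finite extension of $L$. At $\pi_i$ we have $g=a_i(u-\pi_i)^{\mu_i}b_i$ with $b_i$ regular. We may take $a_i\in G(A)$ because $G/B^-$ is proper. By \eqref{eq-dlog}, $E\dlog g$ has no poles, so $y\in\Gr^\nabla$ by~\ref{sub-poles}.

Now let $h$ have type $(\nu_i)$, with each $\nu_i$ dominant, and reduction in $\Gr_\nu$. On the Weyl module of $G$ with highest weight $\chi$, the operator $\prod_i(u-\pi_i)^{\langle\chi,\nu_i\rangle}h^{-1}$ has no poles, so it has entries in $A[[u]]$. Reducing gives $\langle\chi,\nu\rangle\leq\sum_i\langle\chi,\nu_i\rangle$. Thus $\nu\leq\sum_i\nu_i$. Apply this to $g$, and to $(u-\pi_1)^{-\mu_1}a_1^{-1}g$, which has type $(0,\mu_2,\ldots,\mu_e)$.
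\end{proof}

\section{One tangent space}

For an irreducible closed subvariety $Z\subset\Gr_\FF$, let $\nu(Z)$ be the dominant cocharacter such that $\Gr_{\nu(Z)}$ contains the generic point of $Z$.

\begin{proposition}\label{prop-tangent}
Let $Z\subset\Gr^\nabla$ be a $G$-stable irreducible closed subvariety of dimension $ed$, with $\nu=\nu(Z)$ small.
\begin{enumerate}
\item We have $Z\cap\Omega_\nu=\Gr^\nabla\cap\,\Omega_\nu$ as schemes. In particular $Z$ is determined by $\nu$.
\item We have $\langle\alpha,\nu\rangle\geq e$ for all $\alpha>0$, and $u^\nu$ is a smooth point of $Z$. The $a_{\alpha,k}$ with $k=0$ or $k>\langle\alpha,\nu\rangle-e$ are local coordinates there. So the weights of $T_{u^\nu}Z$ are the positive roots, each taken $e$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $C=\Gr^\nabla\cap\,\Omega_\nu$. As $Z$ is $G$-stable, $Z\cap\Omega_\nu$ is a non-empty open subset of $Z$. It is also a $T$-stable closed subscheme of $C$, so it contains $u^\nu$.

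To first order in the $f_\alpha$, the $\alpha$-coordinate of $\dlog(\prod x_\alpha(f_\alpha)u^\nu)$ is $u^{-\langle\alpha,\nu\rangle}df_\alpha/du$. Hence $T_{u^\nu}C$ is defined by the equations
$$
k\,a_{\alpha,k}=0\qquad(1\leq k\leq\langle\alpha,\nu\rangle-e).
$$
These $k$ are non-zero in $\FF$ because $\nu$ is small. Therefore
$$
\dim T_{u^\nu}C=\sum_{\alpha>0}\min\{e,\langle\alpha,\nu\rangle\}\leq ed=\dim Z.
$$
It follows that equality holds, and that $C$ is smooth at $u^\nu$ and coincides with $Z$ near that point. This proves (2). The ideal of $Z\cap\Omega_\nu$ in $C$ has a closed $T$-stable support which misses $u^\nu$. This support is empty, which proves (1).
\end{proof}

\section{The cycle identity}\label{sec-identity}

\begin{sub}\label{sub-local}
We recall the localisation theorem \cite[Theorems 1 and 2]{EG}. Let $X$ be a projective $T$-scheme over a field, with finitely many fixed points, all rational. Put $\mathbb{S}=\operatorname{Sym}X^*(T)$. Then the classes of the fixed points form a basis of $A^T_*(X)\otimes_{\mathbb{S}}\operatorname{Frac}\mathbb{S}$, where $A^T_*$ is the equivariant Chow group. In the class of a $T$-stable subvariety $Z$, the coefficient of $[x]$ is zero if $x\notin Z$. If $x$ is a smooth point of $Z$, it is the inverse of the product of the weights of $T_xZ$.

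For $X$ projective over $\OO$ there is an $\mathbb{S}$-linear specialisation map $A^T_*(X_L)\to A^T_*(X_\FF)$, which sends a subvariety to the special fibre of its closure. This is \cite[\S20.3]{Ful}, applied to the schemes $X\times^T(\mathbb{A}^n\setminus0)^{\dim T}$ which define $A_*^T$.
\end{sub}

\begin{proof}[Proof of the identity in Theorem~\ref{thm-A}]
Let $\Sigma$ consist of $\mu$ and the $\tl$ with $m_\lambda\neq0$. Put $X=\bigcup_{\mu'\in\Sigma}M_{\mu'}$ and $\Delta=\prod_{\alpha>0}\alpha\in\mathbb{S}$.

\subsubsection*{Step 1}
The fixed points of $M_{\mu',L}$ are the $\prod_i(u-\pi_i)^{w_i\mu_i'}$ with $w_i\in W$. The product of the tangent weights at such a point is $\operatorname{sgn}(w_1\cdots w_e)\Delta^e$. Localising and then specialising gives
\begin{equation}\label{eq-class}
[M_{\mu',\FF}]=\Delta^{-e}\sum_{w_1,\ldots,w_e\in W}\operatorname{sgn}(w_1\cdots w_e)\,[u^{w_1\mu'_1+\cdots+w_e\mu'_e}].
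\end{equation}
In the group ring of $X_*(T)$ this sum is $\prod_iJ(\mu_i')$, where $J(\eta)=\sum_w\operatorname{sgn}(w)[u^{w\eta}]$. The character of $W(\lambda)$ is $J(\lambda+\rho)/J(\rho)$, so
$$
\prod_iJ(\mu_i)=\sum_\lambda m_\lambda J(\lambda+\rho)J(\rho)^{e-1}.
$$
Thus the cycle $[M_{\mu,\FF}]-\sum m_\lambda[M_{\tl,\FF}]$ has localised class zero.

\subsubsection*{Step 2}
Write this cycle as $\sum n_Z[Z]$, the sum being over the components of $X_\FF$. If $m_\lambda\neq0$ then $\lambda+e\rho\leq\sum_i\mu_i$. So, by Lemma~\ref{lem-points}, Proposition~\ref{prop-tangent} applies to every $Z$, and the $\nu(Z)$ are distinct. If the cycle is non-zero, choose $Z$ with $\nu(Z)$ maximal subject to $n_Z\neq0$. No other component with non-zero coefficient contains $u^{\nu(Z)}$. Hence the coefficient of $[u^{\nu(Z)}]$ in the localised class is $n_Z\Delta^{-e}\neq0$, contradicting Step 1.
\end{proof}

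\section{Regular points and irreducibility}

\begin{sub}\label{sub-regular}
Call an element of $\Lie U$ \emph{principal} if all its simple root coordinates are non-zero. Any $G(\FF)$-conjugate of a principal element which lies in $\Lie U$ is again principal. Indeed $B$ preserves the principal elements, so by the Bruhat decomposition it suffices to consider conjugation by a representative of some $w\in W$. Such a $w$ must send all simple roots to positive roots, so $w=1$. The same holds for every Borel containing $T$.

Suppose $e\geq2$, and let $g$ represent $y\in\Gr^\nabla(\FF)$. Call $y$ \emph{regular} if $(u^e\dlog g)|_{u=0}$ is conjugate to a principal element. By \eqref{eq-dlog} this does not depend on $g$, and it is preserved by $G(\FF)$.
\end{sub}

\begin{lemma}\label{lem-regular}
If $y$ is regular then $\eta(y,B)-\eta(y,B^-)\geq(e-1)(\rho-w_0\rho)$.
\end{lemma}

\begin{proof}
Let $B'\supset T$ be a Borel, let $\beta$ be one of its simple roots, and let $B''$ be the Borel obtained by replacing $\beta$ with $-\beta$. Represent $y$ by $g=n\,x_\beta(f)u^\eta$, where $\eta=\eta(y,B')$ and $n\in(U'\cap U'')(\FF((u)))$. Since $e\geq 2$, the element $(u^e\dlog g)|_{u=0}$ lies in $\Lie U'$, so it is principal for $B'$. Its $\beta$-coordinate is the constant term of $u^{e-\langle\beta,\eta\rangle}df/du$. As this is non-zero, $h=u^{-\langle\beta,\eta\rangle}f$ has a pole of order $m\geq e-1$. Now $g=n\,u^\eta x_\beta(h)$, and
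$$
\begin{pmatrix}1&h\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\h^{-1}&1\end{pmatrix}\begin{pmatrix}h&0\\0&h^{-1}\end{pmatrix}\begin{pmatrix}h^{-1}&1\\-1&0\end{pmatrix}
$$
with the last factor in $\operatorname{SL}_2(\FF[[u]])$. Hence $\eta(y,B'')=\eta(y,B')-m\beta^\vee$.

A reduced word for $w_0$ gives a chain of such steps from $B$ to $B^-$, in which each positive root occurs once as $\beta$. Summing along the chain proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-A}]
Suppose $m_\lambda\neq0$. Let $Z$ be a component of $M_{\tl,\FF}$ and put $\nu=\nu(Z)$, so that $\nu\leq\lambda+e\rho$. We claim that $\nu=\lambda+e\rho$. For $e=1$ this follows from the last assertion of Lemma~\ref{lem-points}, so let $e\geq2$.

If the claim fails, then $\nu$ and $\lambda+e\rho$ have different images in some simple factor $H$ of the adjoint group. Let $\theta$ be the highest root of $H$. For a simple root $\alpha$ of $H$ we have
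$$
e\leq\langle\alpha,\nu\rangle\leq\langle\theta,\nu\rangle\leq\langle\theta,\lambda+e\rho\rangle\leq p+e-1.
$$
The second inequality is strict if $H$ has rank greater than one, and the third is strict if $H$ has rank one. So $k_\alpha=\langle\alpha,\nu\rangle-e+1$ is non-zero in $\FF$. On $Z\cap\Omega_\nu$ the $\alpha$-coordinate of $(u^e\dlog g)|_{u=0}$ is $k_\alpha a_{\alpha,k_\alpha}$. By Proposition~\ref{prop-tangent}(2) this function is not identically zero. Hence some $y\in Z\cap\Gr_\nu$ has regular image in the affine grassmannian of $H$.

By Lemma~\ref{lem-points} we may translate $y$ by $G(\FF)$ so that $y\in u^{\lambda+\rho}\Gr_{\leq(e-1)\rho}$. This set and $\Gr_{\leq\nu}$ are closed and $T$-stable, so~\ref{sub-standard} gives
$$
\eta(y,B)\leq\nu,\qquad\eta(y,B^-)\geq\lambda+\rho+(e-1)w_0\rho.
$$
Project to $H$ and apply Lemma~\ref{lem-regular}. We find that $\nu\geq\lambda+e\rho$ in $H$, which contradicts the choice of $H$. This proves the claim.

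By Proposition~\ref{prop-tangent}(1), $Z$ is therefore the only component. The coefficient of $[u^{\lambda+e\rho}]$ is $\Delta^{-e}$ both in $[Z]$ and, by \eqref{eq-class}, in $[M_{\tl,\FF}]$. So $Z$ has multiplicity one.
\end{proof}

\part{Cycles in crystalline deformation rings}

\section{Notation}

\begin{sub}
We now work in the setting of Theorem~\ref{thm-B}, enlarging $L$ when convenient.
\begin{itemize}
\item Let $\varpi$ be a uniformiser of $\OO$. Let $\pi$ be a uniformiser of $K$, with Eisenstein polynomial $E\in W(k)[u]$. Put $\pi_\kappa=\kappa(\pi)$ and $K_\infty=K(\pi^{1/p^\infty})$.
\item Let $C$ be a completed algebraic closure of $K$. Embed $\fS=W(k)[[u]]$ in $\Ainf=W(\OO_{C^\flat})$ by $u\mapsto[\pi^\flat]$, so that $\varphi(u)=u^p$. Let $\epsilon\in\OO_{C^\flat}$ be a compatible system of primitive $p$-power roots of unity, and put $\xi=u([\epsilon^{1/p}]-1)$. The elements $E$ and $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ generate the same ideal, so
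\begin{equation}\label{eq-xi}
\varphi(\xi)\in u^{p-1}E\xi\Ainf,\qquad\sigma(u)\in u(1+E\Ainf)\quad(\sigma\in G_K).
\end{equation}
\item The letter $A$ denotes a local $\OO$-algebra which is finite as an $\OO$-module, and a subscript $A$ denotes $-\otimes_{\mathbb{Z}_p}A$. Thus $\fS_A=\prod_\tau A[[u]]$, and the $\tau$-component of $E$ is $\prod_{\kappa|\tau}(u-\pi_\kappa)$.
\item Write $\Gr$ and $M_\mu$ for the products over $\tau$ of the schemes in~\ref{sub-gr}. By Lang's theorem~\ref{sub-poles} still applies, with $\fS_A$ in place of $A[[u]]$. The identity of Theorem~\ref{thm-A} holds for these products.
\item Fix a closed immersion $G\subset\operatorname{SL}_n$, and view points of $G$ as matrices.
\end{itemize}
\end{sub}

\begin{sub}
Two cases of Theorem~\ref{thm-B} are immediate. If $e=1$ the two sides are identical. If $p=2$ and $e\geq2$, the bound forces each $\mu_\kappa-\rho$ to be central. Then a single $\lambda$ occurs, with $m_\lambda=1$, and $\mu-\tl$ is a tuple $(z_\kappa)$ of central cocharacters with $\sum_{\kappa|\tau}z_\kappa=0$. For a Lubin--Tate character $\chi:G_K\to\OO_K^\times$, the central crystalline character $\prod_\kappa z_\kappa\circ\kappa\circ\chi$ is trivial modulo $\varpi$. Twisting by it shows that $R^\mu$ and $R^{\tl}$ have the same special fibre. From now on $e\geq2$ and $p>2$.
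\end{sub}

\begin{sub}\label{sub-psi}
Let $G_0$ be the maximal central torus of $G$. Let $G_j$, for $j\geq1$, be the simple factors of the simply connected cover of the derived group, with highest roots $\theta_j$ and Coxeter numbers $h_j$. The bound gives $e(h_j-2)\leq p-2$, so $p>h_j$. The centre of $G_j$ has order at most $h_j$, so $\prod_{j\geq0}G_j\to G$ is \'etale. In particular $\fg=\bigoplus_j\fg_j$.

Choose coordinates $\psi_j:\widehat\fg_j\xrightarrow{\sim}\widehat G_j$ on the formal groups over $\OO$, with differential the identity, and put $\psi=\prod_j\psi_j:\widehat\fg\xrightarrow{\sim}\widehat G$. Thus $\psi(Y)=1+Y+\cdots$, and both $\psi$ and its inverse are given by power series over $\OO$.

Let $Q$ be the endomorphism of $\fg\otimes_\OO\fS_\OO=\bigoplus_{j,\tau}\fg_j[[u]]$ which multiplies the $(j,\tau)$-component by
$$
Q_{0,\tau}=1,\qquad Q_{j,\tau}=\prod_{\kappa|\tau}(u-\pi_\kappa)^{\langle\theta_j,\mu_\kappa\rangle-1}\quad(j\geq1).
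$$
It commutes with the adjoint action, and the bound says that $\deg Q_{j,\tau}\leq p-2$.
\end{sub}

\section{Breuil--Kisin modules}

\begin{sub}
A \emph{frame} over $A$ is an element $P\in G(W(C^\flat)_A)$ such that $g_P=\varphi(P)^{-1}P$ lies in $G(\fS_A[1/E])$. It defines a representation $r_P:G_{K_\infty}\to G(A)$ by $r_P(\sigma)=P\sigma(P)^{-1}$. The columns of $P$ are a basis of a Breuil--Kisin module for $r_P$, with Frobenius matrix $g_P^{-1}$. By Fontaine's equivalence \cite[\S2.2]{Lev}, the cosets $PG(\fS_A)$ with a given $r_P$ are exactly the Breuil--Kisin lattices with $G$-structure for that representation. Replacing $P$ by $Pb$ replaces $g_P$ by $\varphi(b)^{-1}g_Pb$.

If $r$ extends $r_P$ to $G_K$, then $\sigma\in G_K$ acts on this basis through the matrix $x_\sigma=P^{-1}r(\sigma)\sigma(P)$, and
\begin{equation}\label{eq-x}
x_\sigma=g_P^{-1}\varphi(x_\sigma)\sigma(g_P).
\end{equation}
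Call the pair $(r,P)$ \emph{good} if $x_\sigma\in1+\xi\Mat_n(\AinfA)$ for all $\sigma$.

Finally put $\ell=\prod_{i\geq1}\varphi^i(E/E(0))$ and $c=p/\varphi(E(0))\in W(k)^\times$, and define
$$
\Phi_g(N)=E\left(\ell\dlog g+cu^{p-1}\Ad(g^{-1})\varphi(N)\right).
$$
\end{sub}

\begin{theorem}[Kisin; Gee--Liu--Savitt]\label{thm-kisin}
Let $A$ be flat and let $P$ be a frame over $A$. Then $r_P$ extends to a crystalline $r:G_K\to G(A[1/p])$ if and only if $N=\Phi_{g_P}(N)$ has a $\fg$-valued solution converging on the open unit disc. In that case:
\begin{enumerate}
\item $r$ is unique, and it has Hodge type $\mu$ if and only if $g_P$ has type $\mu$;
\item $x_\sigma\in1+\xi\Mat_n(\AinfA[1/p])$ for all $\sigma$, and $(r,P)$ is good if $r$ is valued in $G(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}[References]
The equation says that the connection with matrix $N\,du/(E\ell)$ commutes with Frobenius. Kisin's operator $N_\nabla$ has matrix $-uN/E(0)$. So for $\operatorname{GL}_n$ the criterion is \cite[1.2.15, 1.3.8, 1.3.13, 2.1.5]{Kis}. The equation has a unique formal solution at $u=0$ after inverting $p$, and this solution is $\fg$-valued. Restriction to $G_{K_\infty}$ is fully faithful on crystalline representations \cite[2.1.14]{Kis}. Hence the extension is unique and respects coefficients and tensor products, which gives the statement for $G$; compare \cite[\S4.1]{BL}.

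For the Hodge type see \cite[1.2.1, 1.2.6]{Kis} and \cite[\S2.4]{Lev}. This fixes our sign convention. The opposite one applies $-w_0$ to all cocharacters and gives an equivalent form of Theorem~\ref{thm-B}.

The integral statement in (2) is due to \cite{GLS}, and is \cite[Theorem 2.1.12]{B20} in this form, up to a Tate twist. For the rational statement apply it to a $G_K$-stable lattice, whose Breuil--Kisin module is isogenous to ours by \cite[2.1.12]{Kis}.
\end{proof}

Let $R^\square$ be the framed deformation ring of $\overline r$. Recall that $R^\mu$ is its reduced $\OO$-flat quotient whose points over flat $A$ are the crystalline lifts of type $\mu$. If non-zero, it is equidimensional of relative dimension $\dim G+[K:\mathbb{Q}_p]\dim G/B$; see \cite{BG}.

Let $\Sigma$ consist of $\mu$ and the $\tl$ with $m_\lambda\neq0$. As in Part 1, every member of $\Sigma$ satisfies the bound, so what we prove for $\mu$ applies to all of them. Fix $m\geq1$ such that all their weights in $\operatorname{SL}_n$ lie in $[-m,m]$.

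\begin{theorem}[{Kisin; Levin \cite[\S2.3]{Lev}}]\label{thm-levin}
After enlarging $\FF$, there is a projective $R^\square$-scheme $\LL$ whose $A$-points are the pairs $(r,PG(\fS_A))$, where $r:G_K\to G(A)$ lifts $\overline r$ and extends $r_P$, and $E^mg_P^{\pm1}\in\Mat_n(\fS_A)$. The map $\LL[1/p]\to\Spec R^\square[1/p]$ is a closed immersion whose image contains $\Spec R^{\mu'}[1/p]$ for each $\mu'\in\Sigma$.
\end{theorem}

Let $\LL^\mu$ be the closure of $\Spec R^\mu[1/p]$ in $\LL$. It is $\OO$-flat. For flat $A$, its $A$-points are the pairs with $r$ crystalline of type $\mu$. We will also need two standard lifting properties.

\begin{lemma}\label{lem-lift}
\begin{enumerate}
\item Let $A_0\to A$ be surjective and let $P$ be a frame over $A$. Every point of $\Gr(A_0)$ lifting the class of $g_P$ is represented by a lift of $g_P$. Every lift of $g_P$ to $G(\fS_{A_0}[1/E])$ equals $g_{P_0}$ for a frame $P_0$ lifting $P$.
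\item Suppose $\varpi A=0$. Every $A$-point of an $\OO$-flat Noetherian scheme lifts along some surjection $A_0\to A$ with $A_0$ finite, flat and local.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by lifting through square-zero extensions, because $G$ is smooth and $\varphi-1$ is surjective on $C^\flat$. For (2), complete the local ring at the point, make an unramified extension and adjoin variables. This gives an $\OO$-flat complete local Noetherian ring $S$ surjecting onto $A$. Consider the ideals $S\cap I$, with $I\subset S[1/p]$ of finite colength. Their quotients are finite flat over $\OO$, they are stable under finite intersections, and their intersection is zero by Krull's theorem. Since $S$ is compact, one of them lies in the open ideal $\ker(S\to A)$.
\end{proof}

\section{Orders of poles}

\begin{lemma}\label{lem-poles}
Let $A$ be flat and let $g\in G(\fS_A[1/E])$ have type $\mu$.
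\begin{enumerate}
\item $EQ\Ad(g^{-1})$ and $EQ\dlog g$ have coefficients in $\fS_A$.
\item $g^{-1}\psi(EQY)g=\psi(F(Y))$ for a tuple $F$ of power series over $\fS_A$ with $F(0)=0$.
\item $g\in M_\mu(A)$ if and only if $E\dlog g$ has coefficients in $\fS_A$.
\item If $g\in M_\mu(A)$ then $g^{-1}\sigma(g)\in1+u\Mat_n(\AinfA)$ for all $\sigma\in G_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{sub-poles} we can test integrality at each $\pi_\kappa$, where $g=at^{\mu_\kappa}b$ with $t=u-\pi_\kappa$.

(1) On $\fg_j$, for $j\geq1$, the operator $\Ad(t^{-\mu_\kappa})$ has a pole of order $\langle\theta_j,\mu_\kappa\rangle$, and $EQ$ vanishes to that order. Now use \eqref{eq-dlog}.

(2) Such an $F$ exists over $\fS_A[1/E]$. Over $L$ write $\psi=\exp\circ\,\gamma$, where $\gamma$ is a product of changes of coordinates on the $\widehat\fg_j$. As $EQ$ is a scalar on each factor, it divides $\gamma(EQY)$. By (1), $F(Y)=\gamma^{-1}(\Ad(g^{-1})\gamma(EQY))$ has no pole.

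(3) If $g\in M_\mu(A)$ then $a$ can be taken constant, so $\dlog g$ has at most simple poles. Conversely, suppose it has at most simple poles. Then $a(0)^{-1}g$ is a point of $\Gr^\nabla\cap\,\Omega_{\mu_\kappa}$, formed over $L$ in the variable $t$ and with $e=1$. By Proposition~\ref{prop-tangent}(1) in characteristic zero, this scheme lies in $G\cdot t^{\mu_\kappa}$.

(4) Let $z$ be a variable. The substitution $u\mapsto u+Ez$ multiplies $E$ by a unit of $\fS_A[[z]]$. Taking $a$ constant, we see that
$$
g(u)^{-1}g(u+Ez)=b(u)^{-1}(1+zE/t)^{\mu_\kappa}b(u+Ez)
$$
has no pole at $\pi_\kappa$. So it lies in $1+z\Mat_n(\fS_A[[z]])$. Now put $z=(\sigma(u)-u)/E$, which lies in $u\Ainf$ by \eqref{eq-xi}.
\end{proof}

\section{The monodromy equation}

\begin{sub}\label{sub-norms}
In this section $A$ is flat. Fix an absolute value on $L$, and put $s_0=|\pi_\kappa|$ and $s_1=s_0^{1/p}$. For a finite free $\OO$-module $V$, give $V[1/p]$ the sup norm with respect to a basis of $V$. For power series put $|\sum f_iu^i|_s=\sup_i|f_i|s^i$. Let $\RR_s$ be the ring of series over $W(k)_A[1/p]$ with $|f_i|s^i\to0$. For $s_0\leq s<1$ and $f\in\fg\otimes\RR_s$ we have
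\begin{equation}\label{eq-max}
|\varphi(f)|_s=|f|_{s^p}\leq|f|_s,\qquad|Qf|_s\geq s^{p-2}|f|_s.
\end{equation}
The first inequality is the maximum principle. By Weierstrass division, the cokernel of $Q$ on $\fg\otimes\RR_s$ is the same for all these $s$. Since $E$ is Eisenstein, $|\ell|_{s_1}\leq1$ and $|\ell-1|_{s_0}<1$.
\end{sub}

\begin{lemma}\label{lem-gauge}
To each $N\in\fg\otimes\RR_{s_1}$ with $|N|_{s_1}\leq s_0^{-1}$ one can attach a polynomial $Y_N\in\varpi\fg\otimes\fS_A$, with $Y_0=0$, so that the following hold.
\begin{enumerate}
\item $|Y_N-Y_{N'}|_s\leq s_0^2s^{p-2}|N-N'|_{s_1}$ for $s_0\leq s\leq1$.
\item If $X_N=\psi(Y_N)\in G(\fS_A)$, then
$$
D(N):=\ell\dlog X_N+cu^{p-1}\Ad(X_N^{-1})\varphi(N)\in Q(\fg\otimes\RR_{s_1}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi_0\in\OO$ with $|\pi_0|=s_0$, and put $v=u/\pi_0$. Up to a scalar, each $Q_{j,\tau}$ is a monic polynomial in $\OO[v]$. Let $\Lambda\subset\fg\otimes W(k)_A[v]$ consist of the polynomials whose $(j,\tau)$-component has degree less than $\deg Q_{j,\tau}$. It is the set of remainders modulo $Q$ of the unit ball of $\fg\otimes\RR_{s_0}$. The map
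$$
\varpi v\Lambda\to\varpi\Lambda,\qquad Y\mapsto\frac{d\psi(Y)}{dv}\,\psi(Y)^{-1}\bmod Q
$$
is given by power series over $\OO$ in the coordinates of $Y$. Its linear term is $d/dv:v\Lambda\to\Lambda$, which is an isomorphism because all degrees are less than $p$. By the inverse function theorem the map is a bijective isometry.

Let $Y_N$ be the preimage of the remainder of $-\pi_0cu^{p-1}\varphi(N)/\ell$. This element is linear in $N$, and its norm at $s_0$ is at most $s_0^p|N|_{s_1}<1$. We obtain (2), and also (1) for $s=s_0$. The other values of $s$ follow because $Y_N$ has degree at most $p-2$.
\end{proof}

Note that $X_N\equiv1$ modulo $\varpi$. For $g_0$ of type $\mu$, \eqref{eq-dlog} gives
\begin{equation}\label{eq-key}
\Phi_{X_Ng_0}(N)=\ell E\dlog g_0+\big(EQ\Ad(g_0^{-1})\big)\,Q^{-1}D(N).
\end{equation}
The last term lies in $\fg\otimes\RR_{s_1}$ by Lemma~\ref{lem-poles}(1). We use this identity in both directions.

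\begin{proposition}\label{prop-monodromy}
\begin{enumerate}
\item Suppose $g$ has type $\mu$ and $N=\Phi_g(N)$, with $N$ convergent on the open unit disc. Then $X_N$ is defined and $X_N^{-1}g\in M_\mu(A)$.
\item Suppose $g_0\in M_\mu(A)$. Then there is an $N$, convergent on the open unit disc, with $|N|_{s_1}\leq1$ and $N=\Phi_{X_Ng_0}(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiply the equation by $Q$. Lemma~\ref{lem-poles}(1) and \eqref{eq-max} give
$$
s_1^{p-2}|N|_{s_1}\leq\max\{1,\ s_1^{p-1}|N|_{s_1}\}.
$$
So $|N|_{s_1}\leq s_1^{2-p}\leq s_0^{-1}$, and $X_N$ is defined. Put $g_0=X_N^{-1}g$. The left side of \eqref{eq-key} is $N$, and $\ell$ does not vanish at any $\pi_\kappa$. So $E\dlog g_0$ has no poles, and Lemma~\ref{lem-poles}(3) applies.

(2) Let $N$ and $N'$ lie in the unit ball of $\fg\otimes\RR_{s_1}$. Lemma~\ref{lem-gauge}(1) gives $|X_N-X_{N'}|_1\leq s_0^2|N-N'|_{s_1}$. Differentiation does not increase $|\cdot|_1$, and $s_0^2\leq s_1^{p-1}$. Hence
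$$
|D(N)-D(N')|_{s_1}\leq s_1^{p-1}|N-N'|_{s_1}.
$$
By \eqref{eq-max} and \eqref{eq-key}, the map $N\mapsto\Phi_{X_Ng_0}(N)$ multiplies distances by at most $s_1<1$. It sends $0$ to $\ell E\dlog g_0$, which lies in the unit ball by Lemma~\ref{lem-poles}(3). So it has a fixed point $N$ in that ball.

If $N\in\fg\otimes\RR_s$ with $s_1\leq s<1$, the equation shows that $QN\in\fg\otimes\RR_{s^{1/p}}$. Then $N\in\fg\otimes\RR_{s^{1/p}}$ by Weierstrass division. Iterating, $N$ converges on the open unit disc.
\end{proof}

\section{Galois actions}

\begin{sub}
The ring $\Ainf\otimes_{\mathbb{Z}_p}\OO$ is a finite product of rings of ramified Witt vectors of $\OO_{C^\flat}$. For $0<s<1$ each factor has the Gauss norm
$$
\Big|\sum_i[y_i]\varpi^i\Big|_s=\sup_is^{\operatorname{val}(y_i)}|\varpi|^i,\qquad\operatorname{val}(\pi^\flat)=1,
$$
which is multiplicative and is continuous in $s$ \cite[\S1.4]{FF}. We have $|u|_s=s$ and $|u-\pi_\kappa|_s=\max\{s,s_0\}$. For flat $A$, take the maximum over the factors and over an $\OO$-basis of $A$. This gives a submultiplicative norm on $\AinfA[1/pE]$. An element $y\in\AinfA[1/p]$ satisfies $|\varphi(y)|_s=|y|_{s^p}\leq|y|_s$, and it lies in $\AinfA$ if and only if $|y|_s\leq1$ for all $s$.
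\end{sub}

\begin{proposition}\label{prop-stable}
Let $g_0$ and $N$ be as in Proposition~\ref{prop-monodromy}(2), and let $P$ be a frame with $g_P=X_Ng_0$. Then the crystalline extension $r$ of $r_P$ is valued in $G(A)$.
\end{proposition}

\begin{proof}
Fix $\sigma\in G_K$. We show that $|x_\sigma-1|_s\leq1$ implies $|x_\sigma-1|_s<1$. Put $q=\max\{s,s_0\}$, and rewrite \eqref{eq-x} as
$$
x_\sigma=(g_0^{-1}yg_0)\cdot g_0^{-1}\sigma(g_0),\qquad y=X_N^{-1}\varphi(x_\sigma)\sigma(X_N).
$$
By Theorem~\ref{thm-kisin}(2), $\xi$ divides $x_\sigma-1$. So \eqref{eq-xi} gives
$$
|\varphi(x_\sigma)-1|_s\leq|u^{p-1}E|_s\,|x_\sigma-1|_s\leq q^{p+e-1}.
$$
Lemma~\ref{lem-gauge}(1) gives $|Y_N|_q\leq q^p$, so \eqref{eq-xi} also gives $|\sigma(X_N)-X_N|_s\leq q^{p+e}$. Hence $|y-1|_s\leq q^{p+e-1}$. Each component of $EQ$ has norm at least $q^{p+e-2}$. So, over the completion of $\AinfA[1/pE]$, we can write $y=\psi(EQY)$ with $|Y|_s\leq q$. Parts (2) and (4) of Lemma~\ref{lem-poles} now give $|x_\sigma-1|_s\leq q<1$.

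The continuous function $s\mapsto|x_\sigma-1|_s$ therefore never takes the value $1$. It tends to $0$ with $s$, because $u$ divides $x_\sigma-1$. So it is always less than $1$, and $x_\sigma$ has entries in $\AinfA$. Thus $r(\sigma)=Px_\sigma\sigma(P)^{-1}$ has entries in $W(C^\flat)_A\cap A[1/p]=A$.
\end{proof}

We can now describe the special fibre of $\LL^\mu$.

\begin{proposition}\label{prop-model}
Suppose $\varpi A=0$, and let $P$ be a frame over $A$.
\begin{enumerate}
\item If $(r,P)\in\LL^\mu(A)$, then $(r,P)$ is good and $g_P\in M_\mu(A)$.
\item If $g_P\in M_\mu(A)$, then there is a unique $r:G_K\to G(A)$ with $(r,P)$ good. If this $r$ lifts $\overline r$, then $(r,P)\in\LL^\mu(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), lift the point to a flat $A_0$ by Lemma~\ref{lem-lift}. Then apply Theorem~\ref{thm-kisin} and Proposition~\ref{prop-monodromy}(1), recalling that $X_N\equiv1$ modulo $\varpi$.

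For (2), use Lemma~\ref{lem-lift} to lift $g_P$ to $g_0\in M_\mu(A_0)$ with $A_0$ flat. Take $N$ from Proposition~\ref{prop-monodromy}(2). Then $X_Ng_0$ also lifts $g_P$, so it equals $g_{P_0}$ for a frame $P_0$ lifting $P$. By Theorem~\ref{thm-kisin} and Proposition~\ref{prop-stable}, there is a crystalline $r_0:G_K\to G(A_0)$ of type $\mu$ with $(r_0,P_0)$ good. Reducing to $A$ proves everything except uniqueness.

Let $x_\sigma$ and $x'_\sigma$ come from two good pairs, and put $y=x'_\sigma x_\sigma^{-1}$. Then $y\equiv1$ modulo $\xi$, and $y=g_P^{-1}\varphi(y)g_P$ by \eqref{eq-x}. Suppose $y\equiv1$ modulo $u^i\xi$. By \eqref{eq-xi}, $\varphi(y)\equiv1$ modulo $u^{i+p-1}E\xi$. Over $\FF$ each $Q_{j,\tau}$ divides $u^{p-2}$. So the reduction of Lemma~\ref{lem-poles}(2) for $g_0$ gives $y\equiv1$ modulo $u^{i+1}\xi$. By induction $y=1$.
\end{proof}

\section{Cycle equalities}

Below, the cycle of a Noetherian scheme is the sum of its irreducible components, counted with multiplicity. Flat pullback takes the cycle of a closed subscheme to the cycle of its preimage, and faithfully flat pullback is injective.

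\begin{proof}[Proof of Theorem~\ref{thm-B}]
For $\mu'\in\Sigma$, the map $\LL^{\mu'}\to\Spec R^{\mu'}$ is a proper map of flat $\OO$-schemes and is an isomorphism after inverting $p$. It therefore pushes the divisor of $\varpi$ to the divisor of $\varpi$ \cite[02RT]{Stacks}. So it suffices to prove that
\begin{equation}\label{eq-final}
[\LL^\mu_\FF]=\sum_\lambda m_\lambda[\LL^{\tl}_\FF].
\end{equation}
We check this in the completed local ring of $\LL_\FF$ at a closed point $(\overline r,\overline P)$, with residue field $\FF'$. We may assume that the point lies on some $\LL^{\mu'}$, and then it is good.

\subsubsection*{Step 1}
Consider the lifts $(r,P)$ of $(\overline r,\overline P)$ to Artinian local $\FF'$-algebras which define points of $\LL$. Identify $P$ with $Pb$ only when $b\equiv1$ modulo $u^{2em}$. This functor is a torsor over the completion of $\LL_\FF$, under the formal completion of the smooth group $A\mapsto G(\fS_A/u^{2em})$. So it is represented by a power series ring $S$ over the completed local ring, and it is enough to prove \eqref{eq-final} in $\Spec S$.

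For such $b$ we have $g_P^{-1}\varphi(b)g_P\in G(\fS_A)$, because $u^{em}g_P^{\pm1}$ is integral. Hence the class of $g_P$ in $\Gr(A)$ depends only on the point of $S$.

\subsubsection*{Step 2}
Let $S^{\mu'}$ be the quotient of $S$ defined by $\LL^{\mu'}$. By Proposition~\ref{prop-model}, its Artinian points are the good pairs with $g_P\in M_{\mu'}$. In particular it is non-zero exactly when $g_{\overline P}\in M_{\mu'}$.

In that case $(r,P)\mapsto g_P$ makes $S^{\mu'}$ formally smooth over the completed local ring of $M_{\mu',\FF'}$ at $g_{\overline P}$. Indeed, by Lemma~\ref{lem-lift}(1), any lift in $M_{\mu'}$ of the class of $g_P$ comes from a frame lifting $P$. Proposition~\ref{prop-model}(2) attaches a representation to this frame, and it lifts $r$ by uniqueness. So $\Spec S^{\mu'}\to M_{\mu',\FF}$ is flat.

\subsubsection*{Step 3}
Write $[M_{\mu',\FF}]=\sum_Zn_Z(\mu')[Z]$. By Step 2,
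$$
[\Spec S^{\mu'}]=\sum_Zn_Z(\mu')[\widetilde Z],
$$
where $\widetilde Z$ is the preimage of $Z$. The Artinian points of $\widetilde Z$ are the good pairs with $g_P\in Z$. Hence, as a closed subscheme of $\Spec S$, it depends only on $Z$ and not on $\mu'$. Theorem~\ref{thm-A} says that $n_Z(\mu)=\sum_\lambda m_\lambda n_Z(\tl)$ for every $Z$, and \eqref{eq-final} follows.
\end{proof}

\begin{thebibliography}{LLHLM23}

\bibitem[Bar20]{B20} R. Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, Forum Math. Sigma \textbf{8} (2020); arXiv:1904.12548.

\bibitem[Bar23]{Bar} R. Bartlett, \emph{Cycles relations in the affine grassmannian and applications to Breuil--M\'ezard for $G$-crystalline representations}, arXiv:2305.06455.

\bibitem[Bar24]{B24} R. Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, Selecta Math. \textbf{30} (2024), article 17.

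\bibitem[BG19]{BG} R. Bellovin and T. Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory \textbf{13} (2019).

\bibitem[BL23]{BL} J. Booher and B. Levin, \emph{$G$-valued crystalline deformation rings in the Fontaine--Laffaille range}, Compos. Math. \textbf{159} (2023); arXiv:2010.02328.

\bibitem[EG98]{EG} D. Edidin and W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998).

\bibitem[FF18]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[FLH23]{FLH} T. Feng and B. Le Hung, \emph{Mirror symmetry and the Breuil--M\'ezard conjecture}, arXiv:2310.07006.

\bibitem[Ful98]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GLS14]{GLS} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014).

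\bibitem[GKM05]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Regular points in affine Springer fibers}, Michigan Math. J. \textbf{53} (2005); arXiv:math/0309136.

\bibitem[Kis06]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[LLHLM23]{LLHLM} D. Le, B. Le Hung, B. Levin and S. Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023).

\bibitem[Lev15]{Lev} B. Levin, \emph{$G$-valued crystalline representations with minuscule $p$-adic Hodge type}, Algebra Number Theory \textbf{9} (2015); arXiv:1403.0553.

\bibitem[NP01]{NP} B. C. Ng\^o and P. Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[PY26]{PY} D. Pham and S. Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.

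\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Zhu17]{Zhu} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017.

\end{thebibliography}
\end{document}
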